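# The Quillen metric on Douady spaces via a linear projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axelsson and Schumacher compared the Weil–Petersson current on the Douady space of a projective manifold with the curvature of a Quillen metric, across the locus of singular fibres. We give a short proof of their main theorem, in a sharp form with no flat factor and no boundary term in the curvature. A linear projection to $\mathbb P^n$ and the Koszul complex give a frame of the determinant bundle near any fibre. The anomaly formula, applied to one smooth fibre at a time, computes the Quillen norm of this frame. No theorem on the degeneration of Quillen metrics is used.

## 1. Introduction

### Setting

Let $Z\subset\mathbb P^N$ be a projective manifold and $L=\mathcal O_Z(1)$. Let $h$ be a smooth hermitian metric on $L$ whose Chern form $\omega$ is Kähler, for example the Fubini–Study metric. We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$.

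Let $D$ be a reduced irreducible component of the Douady space (Hilbert scheme) of $Z$, or its normalization. Let $f:\mathcal X\to D$ be the universal family. It is flat, and its fibres $X_s\subset Z$ have a common Hilbert polynomial $P$, of degree $n$. Assume that the Zariski open set $D'$ over which the fibres are $n$-dimensional manifolds is nonempty. Put
$$
\xi=(L-\mathcal O)^{n+1}=\sum_{k=0}^{n+1}\epsilon_kL^k,\qquad \epsilon_k=(-1)^{n+1-k}\binom{n+1}{k},\qquad \lambda=\det Rf_*\xi .
$$
Over $D'$, the line bundle $\lambda$ carries the Quillen metric $h^Q$ defined by $h$ and by Kähler metrics on the fibres.

Let $S\to D$ be a holomorphic map from a reduced irreducible space whose image meets $D'$. We write $\mathcal X_S$, $\lambda_S$ and $S'$ for the pullbacks of $\mathcal X$, $\lambda$ and $D'$. The *Weil–Petersson current* is the positive current $\omega_S^{WP}=f_*(\omega^{n+1})$, that is,
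$$
\langle\omega^{WP}_S,\theta\rangle=\int_{\mathcal X_S}\omega^{n+1}\wedge f^*\theta
$$
for test forms $\theta$. Powers are ordinary wedge powers. These conventions are the ones for which $c_1(\lambda,h^Q)=\omega^{WP}$ on $D'$, as in [AS, Proposition 6.2].

Let $Y\to D$ be a modification. A *positive extension* on $Y$ consists of a holomorphic line bundle $M$, a singular hermitian metric $h_M$ with positive curvature current, and a holomorphic isometry
$$
\iota:(\lambda_Y,h^Q)|_{Y'}\longrightarrow (M,h_M)|_{Y'} .
$$
No growth condition is imposed on $\iota$. As in [AS, §9], we take $Y$ normal; there, singular metrics on a non-normal space are by definition metrics on its normalization.

### Known results

Axelsson and Schumacher construct a positive extension $\lambda_{\widetilde D}$ on a modification $\tau:\widetilde D\to D$ for which $B=\tau^{-1}(D\setminus D')$ is a divisor, with components $B_i$. Let $\mu:\widehat D\to\widetilde D$ be a desingularization of $(\widetilde D,B)$ and put $\lambda_{\widehat D}=\mu^*\lambda_{\widetilde D}$. Let $\widehat B_i$ be the components of $\mu^{-1}(B)$, with local equations $z_i$. Their main theorem is the following.

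**Theorem AS** [AS, Theorem 9.3].

(i) *For some integer $m\ge1$, outside a set of codimension two,*
$$\lambda_{\widetilde D}^{m}\cong\tau^*\lambda^{m}\otimes\mathcal O\Big(\sum m\beta_iB_i\Big)\otimes F,$$
*where $F$ is flat and is trivial over $D'$. On all of $\widehat D$,*
$$\lambda_{\widehat D}^{m}\cong\mu^*\tau^*\lambda^{m}\otimes\mathcal O\Big(\sum m\widehat\beta_i\widehat B_i\Big)\otimes\widehat F$$
*with $\widehat F$ flat.*

(ii) *Locally on $\widehat D$ the Quillen metric is $e^{-\chi^Q}$ with $\chi^Q=\chi^{WP}+\sum\widehat\beta_i\log|z_i|^2$, where $\chi^{WP}$ is a continuous potential of the Weil–Petersson current.*

(iii) *One has $\omega^{WP}_{\widehat D}=\mu^*\tau^*c_1(\lambda,h^Q)+\sum\gamma_i[\widehat B_i]$ with $\gamma_i\ge0$.*

Their proof restricts the family to curves, resolves the total spaces, and applies Yoshikawa's theorem on singularities of Quillen metrics [Yo]. That theorem rests on the Bismut–Lebeau immersion formula [BL] and on Barlet's asymptotic expansions. The proof also uses Varouchas's theorem on potentials, an extension theorem for hermitian line bundles, and an analysis of residue currents [AS, Theorem 8.6].

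A second route can be assembled from the literature. The bundle $\lambda$ is the Deligne pairing $\langle L,\dots,L\rangle$ [Du, PRS]. Biswas and Schumacher [BS] show that for smooth families the Quillen and Deligne metrics agree up to a constant. Moriwaki [Mo], using work of Zhang [Zh], shows that the Deligne metric is continuous for flat families. This route also depends on Yoshikawa's theorem, which is the main input of [BS].

### What is new

We prove the following two statements directly.

**Theorem 1.** *The Quillen metric extends to a continuous hermitian metric on $\lambda$ over all of $D$. For every $S\to D$ as above,*
$$c_1(\lambda_S,h^Q)=\omega^{WP}_S\quad\text{as currents on }S .$$

**Theorem 2.** *Let $Y\to D$ be a modification with $Y$ normal. Then $(\lambda_Y,h^Q)$ is a positive extension. For every positive extension $(M,h_M,\iota)$ there is an effective Cartier divisor $E$, supported in $Y\setminus Y'$, such that*
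$$M\cong\lambda_Y\otimes\mathcal O_Y(E),\qquad c_1(M,h_M)=\omega_Y^{WP}+[E].$$
*Locally $h_M=e^{-\psi}$ with $\psi=\chi+\log|g|^2$, where $\chi$ is a continuous potential of $\omega_Y^{WP}$ and $g$ is an equation of $E$.*

They give Theorem AS with $m=1$, with $F$ and $\widehat F$ trivial, and with all $\gamma_i=0$.

The contribution is the proof; continuity as a statement can also be obtained by the second route. The key step is the direct computation of a Quillen norm in Proposition 3. Its only analytic input about Quillen metrics is the anomaly formula on a single compact Kähler manifold, from the work [BGS] on which both earlier routes also rely. We use none of the theorems listed in those routes, nor the curvature formula for Quillen metrics. Theorems 1 and 2 need no resolution of singularities.

Several ingredients are classical. Trivializing a determinant by a Koszul complex is Cayley's construction of the resultant and the Chow form [KM, GKZ]. The integral in Proposition 3 is the Aubin–Yau functional, familiar from the change-of-metric formula for Deligne pairings [Zh, Mo]. The vanishing of $\operatorname{ch}(\xi)$ in low degrees is also exploited in [BS, AS].

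## 2. Three standard facts

**(F1) Determinants** [KM]. For a flat projective family $f$ and a vector bundle $V$ on its total space, $\lambda(V)=\det Rf_*V$ is a line bundle on the base. Its fibre at $s$ is $\bigotimes_q(\det H^q(X_s,V))^{(-1)^q}$. A finite exact complex $V_\bullet$ of vector bundles determines a nowhere vanishing holomorphic section $\sigma(V_\bullet)$ of $\bigotimes_i\lambda(V_i)^{(-1)^i}$. Both constructions commute with base change.

**(F2) Bott–Chern classes** [BGS, Part I; GS, §§1.2–1.3]. A finite exact complex $V_\bullet$ of hermitian holomorphic bundles on a complex manifold has a Bott–Chern class $\widetilde{\operatorname{ch}}(V_\bullet)$. This is a sum of smooth $(k,k)$-forms, taken modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$. It commutes with holomorphic pullback, and we fix its sign by
$$
dd^c\,\widetilde{\operatorname{ch}}(V_\bullet)=\sum_i(-1)^i\operatorname{ch}(V_i).
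$$
Let $A$ be a line bundle with a metric $a$ of Chern form $\alpha$. For the identity map from $V_1=(A,a)$ to $V_0=(A,e^{-u}a)$, the class is
$$
u\int_0^1\exp(\alpha+t\,dd^cu)\,dt. \tag{1}
$$

**(F3) The anomaly formula** [BGS, Theorem 0.3]. Let $X$ be a compact Kähler manifold with Todd form $\operatorname{Td}(X)$, and let $V_\bullet$ be a complex on $X$ as in (F2). Then the Quillen norm of $\sigma(V_\bullet)$ satisfies
$$
-\log\|\sigma(V_\bullet)\|_Q^2=\int_X\operatorname{Td}(X)\wedge\widetilde{\operatorname{ch}}(V_\bullet). \tag{2}
$$
(In [BGS] the dual determinant line is used.) Quillen metrics are also multiplicative under orthogonal direct sums, directly from their definition.

## 3. The norm of the Koszul frame

Fix any point $s_0\in D$. The fibre $X_{s_0}$ may be singular or non-reduced. Since it has dimension $n$, we can choose linear forms $\ell_0,\dots,\ell_n$ with no common zero on it. Put
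$$
W=Z\setminus\{\ell_0=\dots=\ell_n=0\},\qquad p=[\ell_0:\dots:\ell_n]:W\to\mathbb P^n .
$$
Since $f$ is proper, $U=\{s\in D: X_s\subset W\}$ is a Zariski open neighbourhood of $s_0$.

On $W$ we have $L=p^*\mathcal O(1)$. Give $\mathcal O_{\mathbb P^n}(1)$ the Fubini–Study metric, with Chern form $\Omega$, and let $h_0$ be its pullback to $L|_W$. Then
$$
h=e^{-\varphi}h_0,\qquad \varphi=-\log\sum_{i=0}^n|\ell_i|_h^2\in C^\infty(W).
$$
Set $\omega_t=p^*\Omega+t\,dd^c\varphi$, so that $\omega_1=\omega$, and define
$$
\eta=(n+1)\,\varphi\int_0^1\omega_t^{\,n}\,dt .
$$
This is a smooth $(n,n)$-form on $W$. Since $\Omega^{n+1}=0$,
$$
dd^c\eta=\int_0^1\frac{d}{dt}\,\omega_t^{\,n+1}\,dt=\omega^{n+1}. \tag{3}
$$

The homogeneous coordinates of $\mathbb P^n$ have no common zero, so their Koszul complex
$$
K_\bullet:\quad 0\to\mathcal O\to\mathcal O(1)^{\oplus(n+1)}\to\dots\to\mathcal O(k)^{\oplus\binom{n+1}{k}}\to\dots\to\mathcal O(n+1)\to0
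$$
is exact. Place $\mathcal O(n+1)$ in degree $0$, and give each term the orthogonal sum of the Fubini–Study metrics. The pullback $p^*K_\bullet$ is an exact complex of vector bundles on all of $f^{-1}(U)$, and the alternating sum of its terms is $\xi$. By (F1),
$$\sigma=\sigma(p^*K_\bullet)$$
is a holomorphic frame of $\lambda$ over all of $U$, including the points with singular fibres.

**Proposition 3.** *There is a constant $c$, depending only on the Hilbert polynomial $P$, such that*
$$
-\log\|\sigma(s)\|^2_{h^Q}=c+\int_{X_s}\eta\qquad\text{for all }s\in U\cap D'. \tag{4}
$$

*Proof.* Let $X=X_s$. Write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the Quillen norms on $\lambda_s$ defined by $h_0$ and $h$, with the same Kähler metric on $X$.

*Step 1: for $h_0$, the norm is constant.* On $\mathbb P^n$ we have, as differential forms,
$$
dd^c\,\widetilde{\operatorname{ch}}(K_\bullet)=\sum_k\epsilon_ke^{k\Omega}=(e^\Omega-1)^{n+1}=0 .
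$$
By Hodge theory, a $dd^c$-closed form on a compact Kähler manifold is harmonic modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$. Hence
$$
\widetilde{\operatorname{ch}}(K_\bullet)=\sum_{j=0}^na_j\Omega^j
$$
with constants $a_j$ depending only on $n$. Pull this back to $X$ and apply (2):
$$
-\log\|\sigma(s)\|_0^2=\sum_{j=0}^na_j\int_X\operatorname{Td}(X)\,c_1(L)^j=\sum_{j=0}^na_jP^{(j)}(0)=:c .
$$
The second equality follows by differentiating the Hirzebruch–Riemann–Roch identity $P(x)=\int_X\operatorname{Td}(X)\,e^{xc_1(L)}$ at $x=0$.

*Step 2: change $h_0$ to $h$.* Apply (1) and (2) to each $L^k$, with $u=k\varphi$, and sum with the weights $\epsilon_k$:
$$
-\log\|\sigma(s)\|_1^2+\log\|\sigma(s)\|_0^2=\int_X\operatorname{Td}(X)\wedge\varphi\int_0^1\sum_k\epsilon_k\,k\,e^{k\omega_t}\,dt .
$$
Now
$$
\sum_k\epsilon_k\,k\,e^{kx}=\frac{d}{dx}(e^x-1)^{n+1}=(n+1)x^n+O(x^{n+1}).
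$$
Since $\dim X=n$, only the term $(n+1)\omega_t^n$ and the constant term $1$ of $\operatorname{Td}(X)$ contribute. The integral is therefore $\int_X\eta$. ∎

## 4. Proof of Theorem 1

The right side of (4) makes sense for every $s\in U$, if the components of $X_s$ are counted with their multiplicities. Its continuity is the classical continuity of fibre integrals [St, Ki]. For completeness we include the usual argument.

**Lemma 4.** *Let $s_1\in D$, and let $\zeta$ be a smooth $(n,n)$-form on a neighbourhood of $X_{s_1}$ in $Z$. Then $s\mapsto\int_{X_s}\zeta$ is continuous at $s_1$.*

*Proof.* By properness and a partition of unity, we may assume that $\zeta$ comes from a form on $\mathbb P^N$ supported near a point $z\in X_{s_1}$. The $(n,n)$-covectors at $z$ are spanned by the $\alpha\wedge\bar\alpha$ with $\alpha$ a decomposable $(n,0)$-covector [De, III.1.4]. So they are spanned by the values of $q^*\Omega^n$, where $q:\mathbb P^N\dashrightarrow\mathbb P^n$ runs over the linear projections defined at $z$. The projections whose centre misses $X_{s_1}$ are dense, so finitely many of them give a frame of the $(n,n)$-forms near $z$. We may thus assume that $\zeta=v\,q^*\Omega^n$ for one such $q$ and a smooth function $v$.

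Over a neighbourhood of $s_1$, the map $\pi=(q,f):\mathcal X\to\mathbb P^n\times D$ is finite. Let $G(y,s)$ be the sum of $v$ over $\pi^{-1}(y,s)$, counted with multiplicities. Then
$$
\int_{X_s}\zeta=\int_{\mathbb P^n}G(\cdot,s)\,\Omega^n,\qquad |G(\cdot,s)|\le\deg(X_s)\sup|v|\quad\text{almost everywhere},
$$
and $\deg X_s$ does not depend on $s$.

By generic flatness, $X_{s_1}\to\mathbb P^n$ is flat over almost every $y$. Fix such a $y$. Since $f$ is flat, the fibrewise flatness criterion shows that $\pi$ is flat over $(y,s_1)$. The fibres of a finite flat map, counted with multiplicities, vary continuously. Hence $G(y,s)\to G(y,s_1)$ as $s\to s_1$, and dominated convergence finishes the proof. ∎

*Proof of Theorem 1.* By Lemma 4, the function
$$\chi(s)=c+\int_{X_s}\eta$$
is continuous on $U$. By (4), the formula $\|\sigma\|^2=e^{-\chi}$ extends $h^Q$ to a continuous metric on $\lambda|_U$. The sets $U$ cover $D$, and these extensions agree on overlaps because $D'$ is dense.

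Now take $S\to D$ as in the theorem, and let $\theta$ be a test form supported over $U$. A flat map is open, so the part of $\mathcal X_S$ over the regular locus of $S'$ is dense. Thus $\mathcal X_S$ is pure-dimensional, and the rest of it is a nowhere dense analytic subset, hence a null set. We apply Fubini's theorem, then Stokes's theorem on analytic sets [De, III.2.7], then (3):
$$
\int_S\chi\,dd^c\theta=\int_{\mathcal X_S}\eta\wedge dd^cf^*\theta=\int_{\mathcal X_S}dd^c\eta\wedge f^*\theta=\int_{\mathcal X_S}\omega^{n+1}\wedge f^*\theta .
$$
The constant $c$ contributes nothing, again by Stokes. Hence $c_1(\lambda_S,h^Q)=dd^c\chi=\omega^{WP}_S$. ∎

## 5. Proof of Theorem 2 and of Theorem AS

*Proof of Theorem 2.* Since $\omega_Y^{WP}$ is positive, Theorem 1 shows that $(\lambda_Y,h^Q)$ is a positive extension.

Let $(M,h_M,\iota)$ be any positive extension. Choose local frames $\sigma$ of $\lambda_Y$ and $\rho$ of $M$, with squared norms $e^{-\chi}$ and $e^{-\psi}$. Over $Y'$ write $\iota(\sigma)=g\rho$, where $g$ is holomorphic and nowhere zero. Since $\iota$ is an isometry,
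$$
\log|g|^2=\psi-\chi. \tag{5}
$$

On the regular locus of $Y$, the weight $\psi$ agrees almost everywhere with a plurisubharmonic function, and such functions are locally bounded above. By Theorem 1, $\chi$ is continuous. So $g$ is bounded near every regular point of $Y$. By Riemann's extension theorem it extends holomorphically over the regular locus. By normality it then extends over the singular locus.

Thus $\iota$ is a holomorphic section of $M\otimes\lambda_Y^{-1}$ on all of $Y$, with no zeros on $Y'$. Let $E$ be its divisor. Then $M\cong\lambda_Y\otimes\mathcal O_Y(E)$, and (5) is the asserted formula for $\psi$. Applying $dd^c$ and the Poincaré–Lelong formula gives $c_1(M,h_M)=\omega_Y^{WP}+[E]$. ∎

*Proof of Theorem AS.* A positive extension on $\widetilde D$ exists by Theorem 2. Let $\lambda_{\widetilde D}$ be any positive extension, with divisor $E=\sum\beta_iB_i$. Let $\mu$ be any desingularization of $(\widetilde D,B)$, and write $\mu^*E=\sum\widehat\beta_i\widehat B_i$. The $\beta_i$ and $\widehat\beta_i$ are nonnegative integers.

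(i) By Theorem 2, $\lambda_{\widetilde D}\cong\tau^*\lambda\otimes\mathcal O(E)$ on all of $\widetilde D$. Pulling back gives $\lambda_{\widehat D}\cong\mu^*\tau^*\lambda\otimes\mathcal O(\mu^*E)$. So (i) holds with $m=1$ and with $F$ and $\widehat F$ trivial.

(ii) Locally on $\widehat D$ we have $g\circ\mu=w\prod z_i^{\widehat\beta_i}$ with $w$ a unit. By (5), the weight of the Quillen metric in a frame of $\lambda_{\widehat D}$ is
$$\chi^Q=\big(\chi\circ\mu+\log|w|^2\big)+\sum\widehat\beta_i\log|z_i|^2 .$$
The term in parentheses is a continuous potential of $\omega^{WP}_{\widehat D}$ by Theorem 1. In a frame of $\mu^*\tau^*\lambda$, the weight is itself such a potential, with no logarithmic terms.

(iii) Theorem 1 with $S=\widehat D$ gives $\omega^{WP}_{\widehat D}=\mu^*\tau^*c_1(\lambda,h^Q)$. So (iii) holds with all $\gamma_i=0$. ∎

**Remark.** Suppose the extension is normalized as in [AS, Proposition 8.1], so that its curvature is $\omega^{WP}+\sum\beta_i[B_i]$ with $0\le\beta_i<1$. Since the $\beta_i$ are integers, they vanish. The extension is then $\tau^*\lambda$ itself, and every correction term in Theorem AS is zero.
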